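\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Qp}{\mathbb Q_+}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathcal D}
\newcommand{\Ug}{\mathcal U(\g)}
\newcommand{\pr}[2]{\langle #1,#2^\vee\rangle}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
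\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SL}{SL}

\title{The invariant Quot scheme of an affine spherical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an affine spherical $G$-variety with weight monoid $\Gamma$, and let $\mu$ be a dominant weight. We determine the invariant Quot scheme of the quotients of $\mathcal O_X\otimes V(\mu)$ whose sections form the $G$-module $\bigoplus_{\lambda\in\Gamma}V(\lambda+\mu)$. Jansou treated the case where $X$ is the cone of primitive vectors of a simple module.

We give a combinatorial criterion for this scheme to be nonempty. When it is nonempty, it is a product of schemes of length two, indexed by an explicit set of orthogonal roots. A factor consists of two reduced points if its root is a spherical root of $X$, and is a double point otherwise. We also settle the case of horospherical varieties with a dense orbit, normal or not.
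\end{abstract}

\section*{Introduction}

Grothendieck's Hilbert and Quot schemes have counterparts for an affine variety $X$ with an action of a connected reductive group $G$, in which the multiplicities of the simple $G$-modules replace the Hilbert polynomial. Haiman and Sturmfels \cite{HS} constructed them when $G$ is a torus. For general $G$, the \emph{invariant Hilbert scheme} is due to Alexeev and Brion \cite{AB}, and the \emph{invariant Quot scheme} to Jansou \cite{J1}. Becker and Terpereau \cite{BT} used the latter to build moduli spaces of constellations.

Jansou also computed examples of both schemes, attached to the cone of primitive vectors of a simple module. His work on the Hilbert scheme \cite{J2} has since been extended to large classes of spherical varieties \cite{BC,BV,AC1,AC2}. His theorem on the Quot scheme concerns the following problem. Suppose that $\C[X]=\bigoplus_{\lambda\in\Gamma}V(\lambda)$, and let $\mu$ be a dominant weight. What is the scheme $\Quot(X,\mu)$ of equivariant quotients
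$$\C[X]\otimes V(\mu)\twoheadrightarrow Q,\qquad Q\simeq\bigoplus_{\lambda\in\Gamma}V(\lambda+\mu)\ ?$$
For a cone of primitive vectors it is a reduced point or a double point, and the double point occurs only for the quadratic cone in $\C^{2n+1}$ \cite[Th\'eor\`eme 2.2]{J1}. To our knowledge this theorem has not been extended to other varieties.

In this paper we determine $\Quot(X,\mu)$ for every affine spherical variety $X$ and every $\mu$ (Theorem \ref{main}). The scheme can be empty, and we characterize this in terms of the spherical roots and colors of $X$. Otherwise
$$\Quot(X,\mu)\simeq\prod_{\sigma\in\Theta(X,\mu)}\Spec\C[t]/\langle t^2-a_\sigma\rangle ,$$
where $\Theta(X,\mu)$ is an explicit set of orthogonal roots, $a_\sigma=1$ if $\sigma$ is a spherical root of $X$, and $a_\sigma=0$ if it is not. For horospherical $X$ we do not need normality (Theorem \ref{horo}). For the other non-normal varieties we prove only that the scheme is finite, of length at most $2^{\operatorname{rk}\Z\Gamma}$ (Corollary \ref{bound}).

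We first restrict $Q$ to the open orbit of a Borel subgroup. There the action of the Lie algebra depends on finitely many scalars, which are coordinates on $\Quot(X,\mu)$, and each satisfies an equation of degree one or two. To show that we have all the equations, we construct quotients from the classification of spherical homogeneous spaces, deform them using Serre's presentation, and degenerate the variety.

The roots that index the coordinates already appear in Jansou's tangent space computation. Using the classification to produce varieties with a given weight monoid is a method of \cite{BV,AC2,PV}. For symmetric spaces the general fibre of $Q$ is a small $K$-type in Wallach's sense, and these were classified by Oda and Shimeno \cite{OS}. Multiplicity-free induced representations are described by means of colors in \cite{PP}.

\section{Equations of the invariant Quot scheme}

\subsection{Notation and definition of $\Quot(X,\mu)$}

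We work over $\C$. Let $G$ be a connected reductive group, $B=TU$ a Borel subgroup and $S$ the set of simple roots. Connected subdiagrams of $S$ are numbered as in Bourbaki. For $\alpha\in S$ we fix root vectors $e_\alpha,y_\alpha$ of weights $\alpha,-\alpha$ with $[e_\alpha,y_\alpha]=\alpha^\vee$. We fix a nondegenerate invariant symmetric form $(\,,)$ on $\g$ extending the Killing form of $[\g,\g]$. The simple module of highest weight $\lambda$ is $V(\lambda)$, and $v_\lambda$ is a highest weight vector.

Throughout, $X=\Spec A$ is a \emph{multiplicity-free} variety, that is, an irreducible affine $G$-variety with $A=\bigoplus_{\lambda\in\Gamma}V(\lambda)$. It is called \emph{spherical} if it is normal, which means that the monoid $\Gamma$ is saturated in $\Xi:=\Z\Gamma$. For $\lambda\in\Xi$ we choose $B$-eigenfunctions $f_\lambda\in\C(X)$ of weight $\lambda$ with $f_\lambda f_{\lambda'}=f_{\lambda+\lambda'}$. Thus $A^U=\C[\Gamma]\subset\C[\Xi]$. Let $E\subset\Hom(\Xi,\Z)$ be the set of primitive generators of the extremal rays of the cone dual to $\Gamma$.

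Let $\mu$ be a dominant weight and $R$ a $\C$-algebra. An $R$-point of $\Quot(X,\mu)$ is a quotient $Q$ of $R\otimes A\otimes V(\mu)$ by a $G$-stable $R\otimes A$-submodule, such that the weight space $Q^U_\nu$ is an invertible $R$-module for $\nu\in\mu+\Gamma$ and is zero for all other $\nu$. This defines a projective scheme \cite[Th\'eor\`eme 1.1, Proposition 1.12]{J1}.

\subsection{Invariants of spherical varieties}\label{facts}

We collect the results that we use; \cite{Ti} and \cite[\S5]{AC2} are general references. Let $Z$ be a spherical homogeneous space, and let $\Xi$ be the lattice of weights of its rational $B$-eigenfunctions. The invariants of $X$ are those of its open orbit.

\medskip\noindent\emph{Valuations} \cite{K1}. By $v(\lambda):=v(f_\lambda)$, the $G$-invariant rational valuations of $\C(Z)$ form the cone
$$\V=\{v\in\Hom(\Xi,\mathbb Q)\mid v(\tau)\le0\text{ for all }\tau\in\Sigma\}.$$
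The set $\Sigma$ of \emph{spherical roots} is linearly independent. Its elements are primitive in $\Xi$ and lie in $\Qp S$. We have $v(\xi f)\ge v(f)$ for $v\in\V$, $\xi\in\g$ and $f\in\C(Z)$. Invariant valuations extend along dominant equivariant morphisms, and every irreducible closed $G$-stable subset of $X$ is the centre of one.

\medskip\noindent\emph{Colors} \cite{Lu}. A \emph{color} is a $B$-stable prime divisor $D$ of $Z$, and $\rho_D(\lambda)$ is the order of $f_\lambda$ along $D$. Let $\D(\alpha)$ be the set of colors moved by the minimal parabolic subgroup $P_\alpha$, and let $S^p=\{\alpha\in S\mid\D(\alpha)=\emptyset\}$. For $X$, this is the set of simple roots orthogonal to $\Gamma$. If $\alpha\in\Sigma$, then $\D(\alpha)$ has two elements, whose forms add up to $\alpha^\vee|_\Xi$. Every other $\alpha\notin S^p$ moves one color, whose form is $\frac12\alpha^\vee|_\Xi$ if $2\alpha\in\Sigma$ and $\alpha^\vee|_\Xi$ otherwise. Orthogonal simple roots with sum in $\Sigma\cup2\Sigma$ move the same color.

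The function $f_\lambda$ is regular on $Z$ if and only if $\rho_D(\lambda)\ge0$ for all $D$. Moreover,
\begin{equation}\label{nilp}
f_\lambda\text{ is killed by a power of }y_\alpha\iff\rho_D(\lambda)\ge0\text{ for all }D\in\D(\alpha).
\end{equation}
Indeed, the inequalities make $f_\lambda$ regular on a $P_\alpha$-stable open set, while $y_\alpha$ increases the order of any pole along $D\in\D(\alpha)$.

\medskip\noindent\emph{Classification.} Spherical roots belong to a finite list that depends only on $G$ and contains $S$; up to doubling it is \cite[Table 1]{PV}. For $\tau$ in the list, let $S(\tau)$ be the set of roots in $\supp\tau$ orthogonal to $\tau$, with two exceptions. We omit $\alpha_n$ if $\tau=\alpha_1+\dots+\alpha_n$ has support of type $B_n$, $n\ge2$, and we omit $\alpha_1$ if the support has type $C_n$, $n\ge3$. The list shows:
\begin{itemize}
\item[(L)] If $\pr\tau\alpha\ge2$, then $\tau$ is $\alpha$, $2\alpha$ or $\alpha+\alpha'$ with $\alpha'\in S$ orthogonal to $\alpha$, or else $\alpha$ is adjacent to a root of $S(\tau)$.
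\end{itemize}
Let $\mathbf A$ be the set of colors moved by $\Sigma\cap S$. Then Luna's axioms hold (see \cite[\S2]{Lu}, and \cite[\S1.1.6]{BL} for this form of (S)):
\begin{itemize}
\item[(A)] For $D\in\mathbf A$ and $\tau\in\Sigma$ we have $\rho_D(\tau)\le1$, with equality only if $\tau\in S$. For $\alpha\in\Sigma\cap S$, exactly two $D\in\mathbf A$ have $\rho_D(\alpha)=1$, and their forms add up to $\alpha^\vee|_\Xi$. These pairs, which are the sets $\D(\alpha)$, cover $\mathbf A$.
\item[($\Sigma1$)] If $2\alpha\in\Sigma$, then $\alpha^\vee$ is even on $\Xi$ and nonpositive on $\Sigma\setminus\{2\alpha\}$.
\item[($\Sigma2$)] If $\alpha\perp\beta$ and $\alpha+\beta\in\Sigma\cup2\Sigma$, then $\alpha^\vee=\beta^\vee$ on $\Xi$.
\item[(S)] $S^p$ is orthogonal to $\Xi$ and contains $S(\tau)$ for all $\tau\in\Sigma$.
\end{itemize}
Conversely, every abstract datum $(\Xi,S^p,\Sigma,\mathbf A)$ satisfying these axioms, where $\Sigma$ consists of elements of the list that are primitive in $\Xi$, comes from a spherical homogeneous space \cite{Lu,BP}.

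\medskip\noindent\emph{Affine varieties.} Let $X$ be spherical. A \emph{tail} is a weight $\lambda+\lambda'-\nu$ with $V(\nu)\subset V(\lambda)V(\lambda')$ in $A$. The tails span the cone $\Qp\Sigma$, and $X$ is determined by $(\Gamma,\Sigma)$ \cite[Theorem 1.2]{Lo2}. Every tail lies in $\Z\Sigma$. Its coefficient on $\tau\in\Sigma$ is even if $\tau$ is a simple root whose two colors have the same form, or if $\tau=\alpha_1+\dots+\alpha_n$ has type $B_n$ with $\alpha_n\in S^p$ (\cite[Theorem 2]{Lo1}; see also \cite[\S2.2]{PV}).

\subsection{Restriction to the open $B$-orbit}

\begin{prop}\label{free}
For every $R$-point $Q$, the $R[\Gamma]$-module $Q^U$ is free with basis $v_\mu$.
\end{prop}

\begin{proof}
We must show that $f_\lambda v_\mu$ generates $Q^U_{\lambda+\mu}$ for $\lambda\in\Gamma$. This can be checked at the closed points of $\Quot(X,\mu)$, so let $R=\C$.

We use Popov's contraction \cite{Po}. Order the weight lattice by an injective homomorphism to $\mathbb R$ that is positive on $S$. Filter $A$ by the sums $A_{\preceq\lambda}$ of the $V(\lambda')$ with $\lambda'\preceq\lambda$, and filter $Q$ by the $A_{\preceq\lambda}V(\mu)$. Then $\gr Q=\bigoplus_{\lambda\in\Gamma}\gr_\lambda Q$ is generated over $\gr A$ by $\gr_0Q$, and $\gr_\lambda Q$ is a quotient of $V(\lambda)\otimes V(\mu)$. Since $A\otimes V(\mu)$ has finite multiplicities, $\gr Q\simeq Q$ as $G$-modules.

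The module $(\gr Q)^U$ is finitely generated over $(\gr A)^U=\C[\Gamma]$ \cite[\S1.3]{J1}. Choose generators of weights $\mu+\nu_i$, with $\nu_i\in\Gamma$. If $\gr_\lambda Q$ were zero, $f_\lambda$ would kill $\gr Q$, and the weight $\mu+\lambda+\sum\nu_i$ would not occur in $(\gr Q)^U$. So every $\gr_\lambda Q$ is nonzero.

Define $p:\Gamma\to\Gamma$ by $V(\lambda+\mu)\subset\gr_{p(\lambda)}Q$. This map is surjective, and $p(\lambda)-\lambda\in\N S$. Only finitely many dominant weights lie below a given one in the dominance order, so induction shows that $p$ is the identity. Hence $f_\lambda v_\mu\ne0$.
\end{proof}

Let $P=LU_P\supset B$ be the parabolic subgroup whose Levi factor $L$ has simple roots $S^p$. Let $\lambda_0$ be the sum of a finite set of generators of $\Gamma$, and put
$$A^\circ=A[f_{\lambda_0}^{-1}],\qquad F=V(\mu)^{U_P},\qquad M_R=R\otimes A^\circ\otimes F .$$
The $L$-module $F$ is simple. Under $[\mathfrak l,\mathfrak l]$ it is a tensor product $\bigotimes_CF_C$ over the connected components $C$ of $S^p$. We call \emph{$\g$-structure} over $R$ an $R$-linear action of $\g$ on $M_R$ that extends the natural action of $\mathfrak p$ and satisfies $\xi(am)=(\xi a)m+a\,\xi m$ for $a\in A^\circ$.

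\begin{lem}\label{crit}
The $R$-points of $\Quot(X,\mu)$ correspond bijectively to the $\g$-structures such that:
\begin{itemize}
\item[\rm(Q1)] $v_\mu$ is killed by a power of each $y_\alpha$, so that there is a $\g$-morphism $V(\mu)\to M_R$ extending the inclusion of $F$;
\item[\rm(Q2)] if $\lambda'\in\Gamma$ and a highest weight vector of weight $\lambda+\mu$ in $V(\lambda')\otimes V(\mu)$ has nonzero image in $M_R$, then $\lambda\in\Gamma$.
\end{itemize}
The quotient $Q$ is the submodule $RA\cdot\Ug v_\mu$ of $M_R$.
\end{lem}

\begin{proof}
By the local structure theorem \cite{BLV,K2}, $\Spec A^\circ$ is a trivial $U_P$-torsor over the spectrum of $(A^\circ)^{U_P}=\C[\Xi]$. Let $Q$ be an $R$-point and $Q^\circ=A^\circ\otimes_AQ$. Proposition \ref{free} gives $(Q^\circ)^{U_P}=R[\Xi]\otimes F$, so $Q^\circ=M_R$ by descent. The action of $\g$ extends to this localization. The map $Q\to Q^\circ$ is injective, because it is injective on $U$-invariants.

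Conversely, (Q1) makes $RA\cdot\Ug v_\mu$ an equivariant quotient of $R\otimes A\otimes V(\mu)$. Since $M_R^U=R[\Xi]v_\mu$, condition (Q2) says that the $U$-invariants of this quotient are $R[\Gamma]v_\mu$.
\end{proof}

\subsection{Construction of coordinates}

\begin{defi}
A \emph{chain} is a root $\sigma=\alpha_1+\dots+\alpha_n\in\Xi$ whose support has type $B_n$, $n\ge1$, with $\alpha_2,\dots,\alpha_n\in S^p$. We call $\alpha_1$ its \emph{head}, and put $C_\sigma=\{\alpha_2,\dots,\alpha_n\}$. For $n=1$, a chain is a simple root lying in $\Xi$. We write $\Delta_\mu$ for the set of chains with $\pr\mu{\alpha_n}>0$, and $\Theta(\Gamma,\mu)$ for the set of $\sigma\in\Delta_\mu$ such that
$$\lambda\in\Gamma,\quad\pr\lambda\sigma>0\quad\Longrightarrow\quad\lambda-\sigma\in\Gamma .$$
\end{defi}

For $\alpha\in S\setminus S^p$, let $\n_\alpha$ be the sum of the root spaces with root in $\alpha+\Z S^p$, and let $\n_\alpha^-$ be the opposite space. They are simple $L$-modules in duality, and we choose dual bases $(e^i)$ and $(y^i)$. The next lemma is essentially in \cite[\S2.2.1]{J1}.

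\begin{lem}\label{chain}
At most one root $\sigma$ of $\n_\alpha$ lies in $\Xi$, and it is a chain with head $\alpha$. In that case $\n_\alpha^-$ is abelian of dimension $2n-1$. If $n\ge2$, then $C_\sigma$ is a connected component of $S^p$, and $\n_\alpha^-$ is the standard module of the corresponding factor $\so(2n-1)$ of $\mathfrak l$.
\end{lem}

\begin{proof}
Such a root is orthogonal to $S^p$. So it is unique, it is dominant on its support, and no root of $S^p\setminus\supp\sigma$ is adjacent to the support. Also $(\sigma,\sigma)=(\sigma,\alpha)$, that is, $\pr\alpha\sigma=2$. If $\sigma\ne\alpha$, it follows that $\sigma$ is the highest short root of a doubly laced system, and that the only simple root of this system not orthogonal to $\sigma$ is long. This happens only in type $B_n$. The other assertions are read off in $\so(2n+1)$.
\end{proof}

Following \cite{K2}, we put $x_y=yf_{\lambda_0}/\big((\lambda_0,\alpha)f_{\lambda_0}\big)\in A^\circ$ for $y\in\n_\alpha^-$. The map $y\mapsto x_y$ is $L$-equivariant, and $v(x_y)\ge0$ for $v\in\V$. For $e\in\mathfrak u_P$ we have $[e,y]\in\mathfrak p$, so
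\begin{equation}\label{ex}
e\,(yf_\lambda/f_\lambda)=(\lambda,\alpha)(e,y)\quad(\lambda\in\Xi),\qquad e\,x_y=(e,y).
\end{equation}
In particular the $x_{y^i}$ are algebraically independent over $\C[\Xi]$.

By \cite[\S2.2.2]{J1}, applied to $\so(2n-1)$, the space of $[\mathfrak l,\mathfrak l]$-morphisms $\n_\alpha^-\to\End F$ attached to a chain with $n\ge2$ has dimension one if $\sigma\in\Delta_\mu$, and is zero otherwise. In the first case we choose a generator $\kappa_\sigma$. It takes values in $\End F_{C_\sigma}$. For $n=1$ we put $\kappa_\sigma(y_\alpha)=\mathrm{id}$.

\begin{prop}\label{coord}
For every $R$-point there are unique elements $t_\sigma\in R$, $\sigma\in\Delta_\mu$, such that for $y\in\n_\alpha^-$ and $w\in F$
\begin{equation}\label{action}
y\,w=\sum_ix_{y^i}\,[e^i,y]\,w+t_\sigma f_{-\sigma}\,\kappa_\sigma(y)w .
\end{equation}
The last term is present only if $\alpha$ is the head of a chain $\sigma\in\Delta_\mu$. The functions $t_\sigma$ define a closed immersion $\Quot(X,\mu)\to\mathbb A^{\Delta_\mu}$.
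\end{prop}

\begin{proof}
By \eqref{ex}, the vector $yw-\sum x_{y^i}[e^i,y]w$ is killed by $\mathfrak u_P$. It therefore defines an $L$-morphism $\n_\alpha^-\otimes F\to R[\Xi]\otimes F$. If its component along $f_{-\sigma}$ is nonzero, then $\mu-\sigma$ is a highest weight of $\n_\alpha^-\otimes F$. So $\sigma$ is a root of $\n_\alpha$, hence a chain. For $n\ge2$ we have just described the possible components. For $n=1$ the component is a scalar, and it vanishes if $\pr\mu\alpha=0$, since then $y_\alpha v_\mu=0$. This proves \eqref{action}.

The Lie algebra $\g$ is generated by $\mathfrak p$ and the $\n_\alpha^-$, so the $t_\sigma$ determine the point. Thus the morphism is a proper monomorphism, hence a closed immersion.
\end{proof}

By \eqref{ex}, for $\lambda\in\Xi$ we can also write
\begin{equation}\label{yf}
yf_\lambda=\big((\lambda,\alpha)x_y+\ell_y(\lambda)\big)f_\lambda ,\qquad \ell_y(\lambda)\in\C[\Xi].
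\end{equation}
Here $\ell$ is additive in $\lambda$ and $L$-equivariant in $y$. So it vanishes on $\n_\alpha^-$ unless $\alpha\in\Xi$, and then its values are multiples of $f_{-\alpha}$. Since $v(\ell_y(\lambda))\ge0$ for all $v\in\V$, it vanishes unless $\alpha\in\Qp\Sigma$.

\begin{lem}\label{lower}
Let $\sigma\in\Delta_\mu$ have head $\alpha$, and let $\lambda,\lambda'\in\Xi$ with $\pr\lambda\sigma\ne0$. There is $d\in\C$ such that, for every $R$-point, the span of $\Ug f_\lambda\cdot\Ug(f_{\lambda'}v_\mu)$ contains
$$(t_\sigma-d)\,f_{\lambda+\lambda'-\sigma}\,v_\mu .$$
If $\ell$ vanishes on $\n_\alpha^-$, we can take $d=0$.
\end{lem}

\begin{proof}
Note that $(\lambda,\alpha)=(\lambda,\sigma)\neq0$. Expand $f_\lambda\cdot y(f_{\lambda'}w)$ by \eqref{action} and \eqref{yf}. Replace each product $x_{y'}f_\lambda$ by $(y'f_\lambda-\ell_{y'}(\lambda)f_\lambda)/(\lambda,\alpha)$. The terms containing some $y'f_\lambda$ lie in the span. What remains is $(t_\sigma-d)f_{\lambda+\lambda'-\sigma}\kappa_\sigma(y)w$, where $d$ collects the contributions of $\ell$. Finally, the vectors $\kappa_\sigma(y)w$ span $F$.
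\end{proof}

\begin{lem}\label{theta}
Let $\sigma\in\Theta(\Gamma,\mu)$ have head $\alpha$, and put $\rho_\sigma=\frac12\sigma^\vee|_\Xi$.
\begin{itemize}
\item[\rm(a)] $\rho_\sigma$ takes integer values, and $\lambda-\rho_\sigma(\lambda)\sigma\in\Gamma$ for all $\lambda\in\Gamma$. In particular $\sigma$ is primitive in $\Xi$.
\item[\rm(b)] $\rho_\sigma\in E$, and no other element of $E$ is positive on $\sigma$.
\item[\rm(c)] $\ell$ vanishes on $\n_\alpha^-$.
\item[\rm(d)] The elements of $\Theta(\Gamma,\mu)$ are pairwise orthogonal.
\end{itemize}
\end{lem}

\begin{proof}
Subtract $\sigma$ from $\lambda$ as long as the pairing with $\sigma^\vee$ is positive. The result stays in $\Gamma$, hence is dominant, so the last pairing is zero. This gives (a).

Thus $\Xi=\Z\sigma\oplus\Z(\Gamma\cap\sigma^\perp)$, and $\rho_\sigma\in E$. Any other $\rho\in E$ vanishes on some $\lambda\in\Gamma$ with $\rho_\sigma(\lambda)>0$, and $\rho(\lambda-\sigma)\ge0$ gives (b). For (c), $\ell_y$ vanishes on $\Gamma\cap\sigma^\perp$, where $yf_\lambda=0$, and on $\lambda_0$. For (d), two distinct positive roots whose Cartan integers are both even are orthogonal.
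\end{proof}

\begin{prop}\label{eq}
Assume that $\Quot(X,\mu)$ is nonempty, and let $\sigma\in\Delta_\mu$.
\begin{itemize}
\item[\rm(a)] If $\sigma\notin\Theta(\Gamma,\mu)$, then $t_\sigma$ is constant. It is zero if $n\ge2$ or $\sigma\notin\Qp\Sigma$.
\item[\rm(b)] If $\sigma\in\Theta(\Gamma,\mu)$, then $t_\sigma^2$ is a constant $a_\sigma$, which is nonzero if and only if $\sigma\in\Sigma$.
\item[\rm(c)] If $n\ge2$ and $t_\sigma$ is nonzero at a closed point, then the operators $\kappa_\sigma(y)$ are tangent to the cone of primitive vectors of the $L$-module $F^*$.
\end{itemize}
\end{prop}

\begin{proof}
For (a), apply Lemma \ref{lower} with $\lambda'=0$ and with $\lambda\in\Gamma$ such that $\pr\lambda\sigma>0$ and $\lambda-\sigma\notin\Gamma$.

Now let $\sigma\in\Theta(\Gamma,\mu)$ have head $\alpha$, and put $\varphi=f_{-\sigma}$. Let $b$ be a nonzero $[\mathfrak l,\mathfrak l]$-invariant symmetric form on $\n_\alpha^-$. We claim that for some $c\in\C$
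\begin{equation}\label{yx}
y\,x_{y'}=\tfrac12\sum_ix_{y^i}\,x_{[[e^i,y],y']}+c\,b(y,y')\,\varphi^2\qquad(y,y'\in\n_\alpha^-).
\end{equation}
Since $[y,y']=0$, the expression $(e,[[e',y],y'])$ is symmetric in $e,e'$. So $e\in\n_\alpha$ sends both the left side and the first term on the right to $x_{[[e,y],y']}$. The other root vectors of $\mathfrak u_P$ kill both, as $([e,y],y')=0$. The difference thus lies in $\C[\Xi]$, and $L$-equivariance gives \eqref{yx}.

We show that $c\ne0$ if and only if $\sigma\in\Sigma$. If $c\ne0$, then $v(\varphi)\ge0$ for all $v\in\V$, so $\sigma\in\Qp\Sigma$. The elements of $\Xi$ with support in $\supp\sigma$ are proportional to $\sigma$, which is primitive. Hence $\sigma\in\Sigma$.

Conversely, let $\sigma\in\Sigma$. Then some $k\sigma$ with $k>0$ is a tail of the normalization of $X$, say $f_{\lambda+\lambda'-k\sigma}\in V(\lambda)V(\lambda')$. For reasons of weight, this function lies in the span of $\mathcal U(\n_\alpha^-)f_\lambda\cdot\mathcal U(\n_\alpha^-)f_{\lambda'}$. If $c$ were zero, \eqref{yf} and \eqref{yx} would make $\varphi^k$ a polynomial in the $x_{y^i}$ with complex coefficients. This is impossible.

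\emph{Case $n=1$.} Put $y=y_\alpha$, $x=\frac12(\alpha,\alpha)x_y$, $m=\pr\mu\alpha>0$ and $t=t_\sigma$. Our formulas become
$$yf_\lambda=\pr\lambda\alpha xf_\lambda,\qquad yx=-x^2+c'\varphi^2,\qquad yv_\mu=(mx+t\varphi)v_\mu ,$$
where $c'$ is $c$ times a nonzero constant. By Lemma \ref{theta} there is $\lambda\in\Gamma$ with $\pr\lambda\alpha=2$. For $f=f_\lambda$ we get
$$y^2f=2(x^2+c'\varphi^2)f,\qquad y^2v_\mu=\big(m(m-1)x^2+2(m-1)tx\varphi+(mc'+t^2)\varphi^2\big)v_\mu .$$
Hence $Q$ contains
$$f\,y^2v_\mu-(m-1)\,yf\cdot yv_\mu+\tbinom m2\,y^2f\cdot v_\mu=(t^2+m^2c')\,f_{\lambda-2\alpha}v_\mu .$$
Since $\lambda-2\alpha$ is not dominant, $t^2=-m^2c'$.

\emph{Case $n\ge2$.} We compute $yy'w-y'yw=0$ in $R[\Xi][x_{y^i}]\otimes F$, modulo the $x_{y^i}$. This gives, in $R\otimes\End F$,
\begin{equation}\label{curv}
t_\sigma^2\,[\kappa_\sigma(y),\kappa_\sigma(y')]=-c\sum_i\big(b(y,y^i)[e^i,y']-b(y',y^i)[e^i,y]\big).
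\end{equation}
The sum is computed in $\so(2n+1)$. It is a nonzero multiple of the image of $y\wedge y'$ under $\bigwedge^2\C^{2n-1}\simeq\so(2n-1)$, and this algebra acts nontrivially on $F$.

The operators $\kappa_\sigma(y)$ do not all commute. Otherwise their joint eigenvalues, a finite $[L,L]$-stable set of linear forms on $\n_\alpha^-$, would be zero. Their common kernel would then be a nonzero submodule of $F$, and $\kappa_\sigma$ would vanish. So \eqref{curv} gives (b).

In the situation of (c) we have $\sigma\in\Theta(\Gamma,\mu)$ by (a), and $c\neq 0$. By \eqref{curv}, a multiple of $\kappa_\sigma$ extends the action of $\so(2n-1)$ on $F_{C_\sigma}$ to $\so(2n)=\so(2n-1)\oplus\C^{2n-1}$. By the branching rule, an $\so(2n)$-module that is simple under $\so(2n-1)$ has highest weight $(k,\dots,k,\pm k)$. The closed orbit in its projective space is then a spinor variety, on which $\Spin(2n-1)$ is transitive. So the two groups have the same cone of primitive vectors in $F_{C_\sigma}^*$, and (c) follows.
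\end{proof}

\subsection{First properties of $\Quot(X,\mu)$}

Propositions \ref{coord} and \ref{eq} and Lemma \ref{theta}(d) give the following bound.

\begin{cor}\label{bound}
For every multiplicity-free variety $X$, the scheme $\Quot(X,\mu)$ is finite, of length at most $2^{|\Theta(\Gamma,\mu)|}\le2^{\operatorname{rk}\Xi}$.
\end{cor}

The next two lemmas serve to check (Q2). Let $z$ be a closed point. For $v\in\V$ and $m\in M_\C$, let $v(m)$ be the minimum of $v$ on the coordinates of $m$ in a basis of $F$. By Proposition \ref{eq}, $t_\sigma(z)\ne0$ implies $v(f_{-\sigma})\ge0$. So for the $\g$-structure of $z$, formula \eqref{action} gives
\begin{equation}\label{val}
v(\xi m)\ge v(m)\qquad(\xi\in\g).
\end{equation}
The same inequality holds for the induced action on $A^\circ\otimes\End F$.

Let $I\subset\Delta_\mu$ be a set of chains with $t_\sigma(z)=0$, and put $R_I=\C[\epsilon_\sigma:\sigma\in I]/\langle\epsilon_\sigma^2\rangle$. An \emph{$I$-deformation} of $z$ is a $\g$-structure over $R_I$ of the form \eqref{action}, with coefficient $\epsilon_\sigma$ for $\sigma\in I$ and $t_\sigma(z)$ for $\sigma\notin I$. For $J\subset I$ we write $\epsilon_J=\prod_{\sigma\in J}\epsilon_\sigma$ and $\sigma_J=\sum_{\sigma\in J}\sigma$.

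\begin{lem}\label{weights}
Consider an $I$-deformation, and let $\lambda'\in\Gamma$. If the $\C$-span of $V(\lambda')\cdot\Ug v_\mu$ contains $rf_\lambda v_\mu$ with $0\ne r\in R_I$, then $\lambda'-\lambda\in\sigma_J+\Qp\Sigma$ for some $J\subset I$.
\end{lem}

\begin{proof}
Let $v\in\V$. By \eqref{action} and \eqref{val}, the subspace $\bigoplus_J\epsilon_J\{m\in M_\C\mid v(m)\ge-v(\sigma_J)\}$ is $\g$-stable, and it contains $v_\mu$. Also $v\ge v(\lambda')$ on $V(\lambda')$. So if $\epsilon_J$ occurs in $r$, then $v(\lambda)\ge v(\lambda')-v(\sigma_J)$ for all $v\in\V$.
\end{proof}

\begin{lem}\label{finite}
Let $\lambda\in\Xi$, and suppose that $W=\Ug(f_\lambda v_\mu)$ is finite-dimensional for the $\g$-structure of $z$. Then $\rho(\lambda)\ge0$ for all $\rho\in E\setminus\V$.
\end{lem}

\begin{proof}
Let $Q\subset M_\C$ be the quotient given by $z$. The ideal $\mathfrak a=\{a\in A\mid aW\subset Q\}$ is nonzero and $G$-stable. Let $\rho\in E$ satisfy $\rho(\lambda)<0$. Then $\mathfrak a^U$ lies in the prime ideal of $\C[\Gamma]$ spanned by the $f_\nu$ with $\rho(\nu)>0$. A product of minimal primes of $\mathfrak a$ lies in $\mathfrak a$, so the same holds for $\mathfrak b^U$, where $\mathfrak b$ is one of these primes. An invariant valuation with centre $\mathfrak b$ is nonzero, is nonnegative on $\Gamma$, and vanishes on $\Gamma\cap\ker\rho$. It is thus a positive multiple of $\rho$, and $\rho\in\V$.
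\end{proof}

\section{Study of the spherical case}

Until \S\ref{concl} we assume that $X$ is spherical.

\begin{defi}\label{adm}
The weight $\mu$ is \emph{admissible} for $X$ if the following conditions hold.
\begin{itemize}
\item[(a)] $\mu$ is orthogonal to $S(\tau)$ for every $\tau\in\Sigma$.
\item[(b)] There are integers $n_D\ge0$, indexed by the colors, such that for $\alpha\in S\setminus S^p$
\begin{equation}\label{nD}
\sum_{D\in\D(\alpha)}n_D=\begin{cases}\frac12\pr\mu\alpha&\text{if }2\alpha\in\Sigma,\\ \pr\mu\alpha&\text{otherwise,}\end{cases}
\end{equation}
and such that for each $\rho\in E\setminus\V$ some color $D$ satisfies $\rho_D=k\rho$ with $k>n_D$.
\end{itemize}
We write $\Theta(X,\mu)$ for the set of $\sigma\in\Theta(\Gamma,\mu)$ such that $\rho_D(\sigma)\le0$ for all $\beta\in(\Sigma\cap S)\setminus\{\sigma\}$ and all $D\in\D(\beta)$.
\end{defi}

This section proves the two theorems below.

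\begin{teo}\label{main}
Let $X$ be an affine spherical variety and $\mu$ a dominant weight. The scheme $\Quot(X,\mu)$ is nonempty if and only if $\mu$ is admissible for $X$. In that case, with $\Theta=\Theta(X,\mu)$,
$$\Quot(X,\mu)\simeq\prod_{\sigma\in\Theta\cap\Sigma}\Spec\C[t]/\langle t^2-1\rangle\ \times\prod_{\sigma\in\Theta\setminus\Sigma}\Spec\C[t]/\langle t^2\rangle .$$
\end{teo}

For a finitely generated monoid $\Gamma$ of dominant weights, let $X_\Gamma$ be the horospherical variety of Vinberg and Popov \cite{VP}. Its algebra is $\bigoplus_{\lambda\in\Gamma}V(\lambda)$ with the Cartan product, and it has no spherical root.

\begin{teo}\label{horo}
For every $\Gamma$, saturated or not, and every $\mu$,
$$\Quot(X_\Gamma,\mu)\simeq\prod_{\sigma\in\Theta(\Gamma,\mu)}\Spec\C[t]/\langle t^2\rangle .$$
\end{teo}

\begin{rem}\
\begin{itemize}
\item For $\Gamma=\N\lambda$, an element of $\Theta(\Gamma,\mu)$ must equal $\lambda$. It is then dominant, so its support is a connected component of $S$. We recover Jansou's theorem.
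\item Products of quadratic cones attain the bound $2^{\operatorname{rk}\Xi}$ of Corollary \ref{bound}.
\item For the smooth quadric $\Spin(2n+1)/\Spin(2n)$, the admissible weights are the multiples of $\omega_n$, and each nonzero one gives two reduced points. So when the cone is deformed to this quadric, Jansou's double point splits if $\mu\in\N\omega_n$ and disappears otherwise.
\item For $\SL(2)/N(T)$ the color has $k=2$, and the admissible weights are $0$ and $2\omega_1$.
\item The condition on colors in $\Theta(X,\mu)$ is needed. Let $G=\SL(2)^2$ with simple roots $\alpha,\beta$, let $\Gamma=\N\beta+\N(\alpha+\beta)$, and let $\mu=\alpha/2$. Then $\Quot(X_\Gamma,\mu)$ is a double point. The variety with the same monoid and $\Sigma=\{\beta\}$ has a color $D\in\D(\beta)$ with $\rho_D(\alpha)=1$, and its Quot scheme is a reduced point.
\end{itemize}
\end{rem}

We put $\widetilde G=G\times\C^*$ and $\tilde\mu=(\mu,1)$, and we identify a weight $\lambda$ of $G$ with $(\lambda,0)$.

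\subsection{A necessary condition for the scheme to be nonempty}

\begin{lem}\label{Z}
Fix a closed point of $\Quot(X,\mu)$. There is a spherical $\widetilde G$-homogeneous space $Z$ over the open orbit of $X$, with the following properties.
\begin{itemize}
\item[\rm(a)] $M_\C$ embeds in $\C(Z)$ as an $A^\circ$-module and as a $\g$-module, and $v_\mu$ becomes a regular eigenfunction of weight $\tilde\mu$.
\item[\rm(b)] $Z$ has lattice $\Xi\oplus\Z\tilde\mu$ and spherical roots $\Sigma$, and $S^p(Z)=S^p\cap\mu^\perp$.
\item[\rm(c)] For $\alpha\notin S^p$, the colors of $Z$ moved by $\alpha$ are the preimages $\widetilde D$ of the $D\in\D(\alpha)$, and $\rho_{\widetilde D}|_\Xi=\rho_D$. The forms of the other colors vanish on $\Xi$.
\end{itemize}
\end{lem}

\begin{proof}
Let $Y\subset F^*$ be the cone of primitive vectors for $L$. The Lie algebra $\g$ acts by derivations on $\Sym_{A^\circ}M_\C=A^\circ\otimes\C[F^*]$. By \eqref{action} and Proposition \ref{eq}(c), it preserves the ideal generated by that of $Y$. So it acts on the domain $A^\circ\otimes\C[Y]$.

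Let $\widetilde A$ be the subalgebra generated by $A$ and $Q$. It is a graded quotient of $A\otimes\Sym V(\mu)$ by a $\g$-stable ideal, so $\widetilde G$ acts on it. Its $U$-invariants lie between $\C[\Gamma][v_\mu]$ and $\C[\Xi][v_\mu]$. Hence $\Spec\widetilde A$ is multiplicity-free, and we let $Z$ be its open orbit. This gives (a), the lattice, and $S^p(Z)$.

The spherical roots of $Z$ lie in the span of $S$, hence in $\Xi$. Restriction maps the valuation cone of $Z$ onto $\V$, so these roots form the set $\Sigma$.

The map from $Z$ to the open orbit of $X$ is smooth and surjective, and its fibres are open subsets of $Y$, hence irreducible. So the preimage of a color $D$ is a color. It is moved by the same roots as $D$ and has the same form on $\Xi$. Since the spherical roots agree, each $\alpha\notin S^p$ moves equally many colors in $Z$ and in $X$. The remaining colors dominate $X$, so each $f_\lambda$ with $\lambda\in\Xi$ has order zero along them.
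\end{proof}

\begin{prop}\label{nec}
If $\Quot(X,\mu)$ is nonempty, then $\mu$ is admissible.
\end{prop}

\begin{proof}
Axiom (S) for $Z$ gives condition (a). The integers $n_D=\rho_{\widetilde D}(\tilde\mu)$ are nonnegative and satisfy \eqref{nD}, by the description of colors in \S\ref{facts}.

Let $\rho\in E$, and suppose that $n_D\ge k$ whenever $\rho_D=k\rho$. Choose $\lambda\in\Xi$ with $\rho(\lambda)=-1$. Add to it a large multiple of a weight in the relative interior of the facet $\Qp\Gamma\cap\ker\rho$. Then $\rho_D(\lambda)+n_D\ge0$ for all $D$. So $f_\lambda v_\mu$ is regular on $Z$, and generates a finite-dimensional $\g$-module. Lemma \ref{finite} gives $\rho\in\V$.
\end{proof}

\subsection{The coordinates that vanish}

\begin{prop}\label{vanish}
If $\sigma\in\Theta(\Gamma,\mu)\setminus\Theta(X,\mu)$, then $t_\sigma=0$ on $\Quot(X,\mu)$.
\end{prop}

\begin{proof}
There is $\beta\in(\Sigma\cap S)\setminus\{\sigma\}$ with $\D(\beta)=\{D,D'\}$ and $\rho_D(\sigma)>0$. By Lemma \ref{chain}, $\beta\notin\supp\sigma$, so $(\beta,\sigma)\le0$. Since $\rho_D$ is positive on both $\beta$ and $\sigma$, it is proportional neither to $\sigma^\vee|_\Xi$ nor to $\beta^\vee|_\Xi=\rho_D+\rho_{D'}$.

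Let $R$ be the local ring at a closed point $z$, and define $n_D,n_{D'}$ from $z$ as in the previous proof. The action of $y_\beta$ on $M_R$ involves at most the coordinate $t_\beta$. By Proposition \ref{eq}, either $t_\beta$ is constant or its square is a nonzero constant. As $R$ is local, $t_\beta\in\C$ in both cases. So $y_\beta$ acts on $M_R$ by extension of scalars from $z$. By \eqref{nilp} for $Z$, a vector $rf_\nu v_\mu$ with $0\ne r\in R$ is killed by a power of $y_\beta$ if and only if
$$\rho_D(\nu)+n_D\ge0\quad\text{and}\quad\rho_{D'}(\nu)+n_{D'}\ge0 .$$

By the first paragraph and the equality $\rho_D(\beta)=1$, we can choose $\lambda,\lambda'\in\Xi$ with
$$\rho_D(\lambda)=0,\quad\rho_{D'}(\lambda)\ge0,\quad\pr\lambda\sigma\ne0,\qquad\rho_D(\lambda')=-n_D,\quad\rho_{D'}(\lambda')\ge0 .$$
Then $f_\lambda$ and $f_{\lambda'}v_\mu$ are killed by powers of $y_\beta$. This property is preserved by the action of $\g$ and by products. By Lemmas \ref{lower} and \ref{theta}(c), it holds for $t_\sigma f_{\lambda+\lambda'-\sigma}v_\mu$. But $\rho_D(\lambda+\lambda'-\sigma)+n_D<0$, so $t_\sigma=0$ in $R$.
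\end{proof}

\subsection{Determination of $\Quot(X,\mu)$}

By Propositions \ref{coord}, \ref{eq} and \ref{vanish}, a nonempty $\Quot(X,\mu)$ has a closed immersion
\begin{equation}\label{imm}
\Quot(X,\mu)\hookrightarrow\Spec\C[t_\sigma:\sigma\in\Theta(X,\mu)]/\langle t_\sigma^2-a_\sigma\rangle .
\end{equation}
It remains to prove that the length of $\Quot(X,\mu)$ is at least $2^{|\Theta(X,\mu)|}$ when $\mu$ is admissible.

\subsubsection{Case where the simple chains are spherical roots}

\begin{prop}\label{special}
Assume that $\Quot(X,\mu)$ is nonempty, and let $\Theta\subset\Theta(X,\mu)$ satisfy $\Theta\cap S\subset\Sigma$. Then $\Quot(X,\mu)$ has length at least $2^{|\Theta|}$.
\end{prop}

Put $I=\Theta\setminus\Sigma$, and fix a closed point $z$. Every chain $\sigma\in I$ has $n\ge2$ and $t_\sigma(z)=0$. Let $\widehat C_\sigma$ consist of $C_\sigma$ and the simple roots adjacent to it. It contains $\supp\sigma$.

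\begin{lem}\label{disj}
If $\sigma\in I$ and $\tau\in(\Sigma\cup I)\setminus\{\sigma\}$, then $\supp\tau$ does not meet $\widehat C_\sigma$.
\end{lem}

\begin{proof}
Suppose that it does. Since $\tau\in\Qp S$ is orthogonal to the connected set $C_\sigma$, its support contains $C_\sigma$, and in particular the last root $\alpha_n$ of $\sigma$.

If $\tau\in\Sigma$, then $\alpha_n\notin S(\tau)$, because $\mu$ is admissible and $\pr\mu{\alpha_n}>0$. So $\alpha_n$ is the root omitted in the definition of $S(\tau)$. It is an end of a double bond, so it is not the first root of a subdiagram $C_r$ with $r\ge3$. Thus $\tau$ is the sum of the simple roots of a subdiagram $B_r$ ending at $\alpha_n$, and by (S) it is a chain.

In all cases $\tau$ is therefore a chain with $C_\tau=C_\sigma$. The head is the only long root of $\widehat C_\sigma\setminus C_\sigma$, so $\tau=\sigma$. This is a contradiction.
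\end{proof}

\begin{lem}\label{serre}
The point $z$ has an $I$-deformation.
\end{lem}

\begin{proof}
Fix $\sigma\in I$ with head $\alpha$, and write $C=C_\sigma$. By \eqref{action}, the subspace $\mathcal E_\sigma=A^\circ\otimes\End F_C$ of $\End_{A^\circ}M_\C$ is stable for the $\g$-structure of $z$. Its element $\Phi=f_{-\sigma}\kappa_\sigma(y_\alpha)$ is $U$-invariant of weight $-\alpha$.

Regard $\mathcal E_\sigma$ as an abelian Lie algebra. In $\g\ltimes\mathcal E_\sigma$, replace $y_\alpha$ by $y_\alpha+\Phi$, and keep $\mathfrak t$ and the other Chevalley generators. We claim that Serre's presentation of $\g$ is still satisfied. The only relations to check are, for $\beta\ne\alpha$, the vanishing of
$$u=y_\beta^{\,j}\,\Phi\quad(j=1-\pr\alpha\beta)\qquad\text{and}\qquad u'=\operatorname{ad}(y_\alpha+\Phi)^k\,y_\beta\quad(k=1-\pr\beta\alpha).$$
Both elements lie in $\Ug\Phi$. As in the proof of Serre's theorem, the other relations imply that they are killed by all $e_\gamma$, $\gamma\in S$. So they lie in $\C[\Xi]\otimes\End F_C$.

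Suppose that one of them is nonzero, of weight $-\delta$. Since $\Xi\cap\Z C=0$, it lies in $f_{-\gamma}\End F_C$ for a single $\gamma\in\delta+\Z C$. By \eqref{val}, $\gamma-\sigma\in\Qp\Sigma$. By Lemma \ref{disj}, $\delta-\alpha$ then has coefficient zero on every root of $\widehat C_\sigma\setminus C$. Hence $u'=0$ if $k\ge2$, and $u=0$ if $\beta\in\widehat C_\sigma\setminus C$. For $k=1$ we have $u'=-u$.

It remains to treat $u$ in two cases. If $\beta\in S^p$, then $u=0$ because $y\mapsto f_{-\sigma}\kappa_\sigma(y)$ is $L$-equivariant. Now let $\beta\notin S^p\cup\widehat C_\sigma$. The factor of $\mathfrak l$ attached to $C$ commutes with $\n_\beta$ and $\n_\beta^-$. So the endomorphisms of $F$ that occur in \eqref{action} for $y_\beta$ commute with $\End F_C$, and
$$u=(y_\beta^{\,j}f_{-\sigma})\,\kappa_\sigma(y_\alpha),\qquad j=1-\pr\sigma\beta .$$
We have $\rho_D(-\sigma)\ge0$ for all $D\in\D(\beta)$. For $\beta\in\Sigma$ this is the definition of $\Theta(X,\mu)$, and otherwise it follows from $\pr\sigma\beta\le0$. So $u=0$ by \eqref{nilp}. The claim is proved.

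We obtain a cocycle $\theta_\sigma:\g\to\mathcal E_\sigma$. It vanishes on $\mathfrak p$ and on $\n_\beta^-$ for $\beta\ne\alpha$, and it equals $f_{-\sigma}\kappa_\sigma$ on $\n_\alpha^-$. The spaces $\mathcal E_\sigma$, $\sigma\in I$, commute with each other, since the $C_\sigma$ are distinct. So adding $\sum_{\sigma\in I}\epsilon_\sigma\theta_\sigma$ to the $\g$-structure of $z$ gives a $\g$-structure over $R_I$.
\end{proof}

\begin{lem}\label{point}
This $I$-deformation is an $R_I$-point of $\Quot(X,\mu)$.
\end{lem}

\begin{proof}
We check (Q1). If $\alpha$ is not the head of a chain in $I$, then $y_\alpha$ acts as at $z$. If it is, put $m=\pr\mu\alpha$. The vector $y_\alpha^{m+1}v_\mu$ is $U$-invariant. Its weight is not in $\mu+\Xi$, because $\alpha$ is not orthogonal to $S^p$. So it is zero.

We check (Q2). Suppose that a highest weight vector of $V(\lambda')\otimes V(\mu)$ has image $rf_\lambda v_\mu\ne0$. As $\Gamma$ is saturated, we must show that $\rho(\lambda)\ge0$ for all $\rho\in E$. Some multiple of $r$ equals $\epsilon_I$, and $\epsilon_IM_{R_I}\simeq M_\C$ as $\g$-modules. So Lemma \ref{finite} applies and settles the case $\rho\notin\V$.

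Let $\rho\in\V$, and suppose that $\rho(\lambda)<0$. By Lemma \ref{weights}, the weight $\gamma=\lambda'-\lambda$ lies in $\sigma_J+\Qp\Sigma$ for some $J\subset I$. We have $\rho(\gamma)\ge\rho(\lambda')+1$. By Lemma \ref{theta}(b) and (d), this forces
$$\rho=\rho_\sigma\text{ for some }\sigma\in J,\qquad\rho(\lambda')=0,\qquad\rho(\gamma-\sigma)=0 .$$
So $\lambda'$ and $\gamma-\sigma$ are orthogonal to $\supp\sigma$. By Lemma \ref{disj}, $\gamma-\sigma\in\Qp S$ has support disjoint from $\supp\sigma$. Hence $\supp\sigma$ is a connected component of $\supp\gamma$ orthogonal to $\lambda'$, and $\lambda'-\gamma$ is not a weight of $V(\lambda')$. This is absurd, since every highest weight of $V(\lambda')\otimes V(\mu)$ is the sum of $\mu$ and a weight of $V(\lambda')$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{special}]
By Lemma \ref{point}, the local ring at each closed point surjects onto $R_I$, which has length $2^{|I|}$. We show that there are at least $2^{|\Theta\cap\Sigma|}$ closed points.

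If $\sigma\in\Theta\cap\Sigma$ is a simple root, the forms of its two colors are nonnegative on $\Gamma$, take the value $1$ on $\sigma$, and add up to $2\rho_\sigma$. Since $\rho_\sigma\in E$, they are equal. By \S\ref{facts}, every tail therefore has an even coefficient on each $\sigma\in\Theta\cap\Sigma$.

Choose a character $\chi:\Xi\to\C^*$ with arbitrary values $\pm1$ on $\Theta\cap\Sigma$, and with value $1$ on the rest of $\Sigma$. It is trivial on tails. So multiplication by $\chi(\lambda)$ on $V(\lambda)$ is an equivariant automorphism of $A$. This automorphism fixes the $x_y$, so it acts on $\Quot(X,\mu)$ by $t_\sigma\mapsto\chi(\sigma)t_\sigma$ for $\sigma\in\Theta\cap\Sigma$. These coordinates vanish nowhere, by Proposition \ref{eq}(b). The choices of signs thus give distinct points.
\end{proof}

\subsubsection{General case}

Assume that $\mu$ is admissible, and choose integers $n_D$ as in Definition \ref{adm}. Put
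$$\Theta=\Theta(X,\mu),\qquad N=(\Theta\cap S)\setminus\Sigma,\qquad\Sigma'=\Sigma\cup N .$$

\begin{prop}\label{Xprime}
There is an affine spherical variety $X'$ with weight monoid $\Gamma$ and spherical roots $\Sigma'$, such that $\Quot(X',\mu)$ is nonempty and $\Theta\subset\Theta(X',\mu)$.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{neg}
\pr\tau\alpha\le0\qquad\text{for }\alpha\in N\text{ and }\tau\in\Sigma'\setminus\{\alpha\}.
\end{equation}
Otherwise $\tau\in\Sigma$, and $\pr\tau\alpha\ge2$ since $\alpha^\vee$ is even on $\Xi$. We apply (L). As $\alpha\in\Xi$, the weight $2\alpha$ is not primitive, and $\alpha$ is not adjacent to $S^p\supset S(\tau)$. The case $\tau=\alpha+\alpha'$ contradicts ($\Sigma2$) evaluated at $\alpha$. This proves \eqref{neg}.

We define a datum for $\widetilde G$. Its lattice is $\Xi\oplus\Z\tilde\mu$, its set of simple roots moving no color is $S^p\cap\mu^\perp$, and its spherical roots are $\Sigma'$. The set $\mathbf A'$ contains each $D\in\mathbf A$, with $\rho_D$ extended by $\tilde\mu\mapsto n_D$. It also contains two elements $D_\alpha^+,D_\alpha^-$ for each $\alpha\in N$. Their forms equal $\frac12\alpha^\vee$ on $\Xi$, and take the values $0$ and $\pr\mu\alpha$ respectively on $\tilde\mu$.

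We check the axioms. The elements of $\mathbf A$ are nonpositive on $N$, by the definition of $\Theta(X,\mu)$. Together with \eqref{nD} and \eqref{neg}, this gives (A). Axioms ($\Sigma1$) and ($\Sigma2$) follow from those for $X$ and from \eqref{nD}; for ($\Sigma2$), recall that the two roots move the same color. Axiom (S) follows from condition (a) of admissibility. So the datum comes from a spherical homogeneous space $Z'$.

The forms of all colors of $Z'$ are nonnegative on $\Gamma$ and on $\tilde\mu$. Hence $\C[Z']$ contains
$$A'=\bigoplus_{\lambda\in\Gamma}V(\lambda)\qquad\text{and}\qquad Q'=\bigoplus_{\lambda\in\Gamma}V(\lambda+\tilde\mu).$$
We claim that $A'A'\subset A'$ and $A'Q'\subset Q'$. Suppose that $V(\nu+j\tilde\mu)\subset V(\lambda)V(\lambda'+j\tilde\mu)$, with $\lambda,\lambda'\in\Gamma$, $\nu\in\Xi$ and $j\in\{0,1\}$. Let $\rho\in E$.

If $\rho\le0$ on $\Sigma'$, then $\rho$ extends to an invariant valuation of $Z'$, and $\rho(\nu)\ge\rho(\lambda+\lambda')\ge0$. Otherwise $Z'$ has a color whose form restricts to $k\rho$ on $\Xi$ and takes a value $0\le q<k$ on $\tilde\mu$. Indeed, if $\rho$ is positive on some $\alpha\in N$, then $\rho=\rho_\alpha$ and we take $D_\alpha^+$. If it is not, then $\rho\notin\V$, and admissibility provides a color $D$ of $X$. It is moved by a root outside $N$, so $Z'$ has a corresponding color, with $q=n_D$. Regularity along the chosen color gives $k\rho(\nu)+jq\ge0$, hence $\rho(\nu)\ge0$. Thus $\nu\in\Gamma$, and the claim holds.

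Since $A'^U=\C[\Gamma]$, the algebra $A'$ is finitely generated and normal \cite{Po}. So $X'=\Spec A'$ is spherical, with weight monoid $\Gamma$. Its invariant valuations are the restrictions of those of $Z'$, so its spherical roots are $\Sigma'$. The module $Q'$ is generated by $V(\tilde\mu)$, and is a point of $\Quot(X',\mu)$.

Finally, let $\sigma\in\Theta$ and $\beta\in(\Sigma'\cap S)\setminus\{\sigma\}$. The colors of $Z'$ moved by $\beta$ are nonpositive on $\sigma$. For $\beta\in\Sigma$ this is the definition of $\Theta$, and for $\beta\in N$ it holds because $\beta\notin\supp\sigma$. By \eqref{nilp}, applied to $f_{-\sigma}$ on $Z'$ and on $X'$, the same is true of the colors of $X'$ moved by $\beta$. So $\sigma\in\Theta(X',\mu)$.
\end{proof}

\begin{prop}\label{length}
The scheme $\Quot(X,\mu)$ has length at least $2^{|\Theta|}$.
\end{prop}

\begin{proof}
By Propositions \ref{special} and \ref{Xprime}, the scheme $\Quot(X',\mu)$ has length at least $2^{|\Theta|}$. We degenerate $X'$ to $X$ as in \cite{Po,AB}.

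The set $\Sigma'$ is linearly independent. Choose $\eta\in\Hom(\Xi,\Z)$ that is zero on $\Sigma$ and positive on $N$. On $\C[s]\otimes A'$, multiply each component $V(\lambda)\otimes V(\lambda')\to V(\nu)$ of the product by $s^{\eta(\lambda+\lambda'-\nu)}$. This defines an affine $G$-variety $\mathcal X$, flat over $\mathbb A^1$, whose fibres over $s\ne0$ are isomorphic to $X'$. The fibre over $0$ is spherical with weight monoid $\Gamma$. Its tails are those of $X'$ on which $\eta$ vanishes, so its spherical roots are $\Sigma$. By Losev's uniqueness theorem it is isomorphic to $X$.

Let $\mathcal Q$ be the invariant Quot scheme of $\mathcal O_{\mathcal X}\otimes V(\mu)$, with the same multiplicities as before. On an $R$-point, $s$ acts on the isotypic component of type $\mu$ by an element of $R$. This component generates the quotient, so $s$ acts on the whole quotient by that element. We obtain a morphism $\mathcal Q\to\mathbb A^1$ with fibres $\Quot(\mathcal X_s,\mu)$.

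This morphism is proper, by the valuative criterion as in \cite[Proposition 1.12]{J1}. Indeed, over a discrete valuation ring one extends a kernel by saturating it. The multiplicity modules of the quotient are then torsion-free and finitely generated, because those of $\C[\mathcal X]\otimes V(\mu)$ are finite over $\C[s]$.

By Corollary \ref{bound}, the morphism is therefore finite. So the length of its fibres is upper semicontinuous, and the result follows.
\end{proof}

\subsubsection{Conclusion}\label{concl}

\begin{proof}[Proof of Theorem \ref{main}]
The criterion for nonemptiness follows from Propositions \ref{nec} and \ref{length}. The target of \eqref{imm} has length $2^{|\Theta|}$, so \eqref{imm} is an isomorphism by Proposition \ref{length}. By Proposition \ref{eq}(b), $a_\sigma$ is nonzero exactly when $\sigma\in\Sigma$, and then we rescale $t_\sigma$ so that $a_\sigma=1$.
\end{proof}

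\begin{proof}[Proof of Theorem \ref{horo}]
Put $I=\Theta(\Gamma,\mu)$. By Propositions \ref{coord} and \ref{eq}, $\Quot(X_\Gamma,\mu)$ is a closed subscheme of $\Spec R_I$.

Let $\overline\Gamma$ be the saturation of $\Gamma$. The variety $X_{\overline\Gamma}$ is spherical, and has the same algebra $A^\circ$ as $X_\Gamma$. By Lemma \ref{theta}(a) and convexity, $I\subset\Theta(\overline\Gamma,\mu)$. Since $\Sigma$ is empty, every weight is admissible for $X_{\overline\Gamma}$, and $\Theta(X_{\overline\Gamma},\mu)=\Theta(\overline\Gamma,\mu)$. So \eqref{imm} is an isomorphism for $X_{\overline\Gamma}$. It gives an $I$-deformation that satisfies (Q1), and satisfies (Q2) for $\overline\Gamma$.

We check (Q2) for $\Gamma$. Let $\lambda'\in\Gamma$ and $\lambda$ be as in that condition. Then $\lambda\in\overline\Gamma$, and $\lambda=\lambda'-\sigma_J$ for some $J\subset I$, by Lemma \ref{weights}. The weight $\lambda$ is dominant and the elements of $J$ are orthogonal, so $\pr{\lambda'}\sigma\ge2$ for all $\sigma\in J$. By the definition of $\Theta(\Gamma,\mu)$, we can subtract these roots from $\lambda'$ one at a time without leaving $\Gamma$. Thus $\lambda\in\Gamma$, and $\Quot(X_\Gamma,\mu)=\Spec R_I$.
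\end{proof}

\begin{thebibliography}{BLV}
\small
\bibitem[AB]{AB} V. Alexeev, M. Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. 14 (2005).
\bibitem[AC1]{AC1} R. Avdeev, S. Cupit-Foutou, \emph{New and old results on spherical varieties via moduli theory}, Adv. Math. 328 (2018); arXiv:1508.00268.
\bibitem[AC2]{AC2} R. Avdeev, S. Cupit-Foutou, \emph{On the irreducible components of moduli schemes for affine spherical varieties}, Transform. Groups 23 (2018); arXiv:1406.1713.
\bibitem[BT]{BT} T. Becker, R. Terpereau, \emph{Moduli spaces of $(G,h)$-constellations}, Transform. Groups 20 (2015).
\bibitem[BC]{BC} P. Bravi, S. Cupit-Foutou, \emph{Equivariant deformations of the affine multicone over a flag variety}, Adv. Math. 217 (2008).
\bibitem[BL]{BL} P. Bravi, D. Luna, \emph{An introduction to wonderful varieties with many examples of type $F_4$}, J. Algebra 329 (2011).
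\bibitem[BP]{BP} P. Bravi, G. Pezzini, \emph{Primitive wonderful varieties}, Math. Z. 282 (2016).
\bibitem[BV]{BV} P. Bravi, B. Van Steirteghem, \emph{The moduli scheme of affine spherical varieties with a free weight monoid}, Int. Math. Res. Not. (2016); arXiv:1406.6041.
\bibitem[BLV]{BLV} M. Brion, D. Luna, T. Vust, \emph{Espaces homog\`enes sph\'eriques}, Invent. Math. 84 (1986).
\bibitem[HS]{HS} M. Haiman, B. Sturmfels, \emph{Multigraded Hilbert schemes}, J. Algebraic Geom. 13 (2004).
\bibitem[J1]{J1} S. Jansou, \emph{Le sch\'ema Quot invariant}, J. Algebra 306 (2006). Numbering as in arXiv:math/0511046.
\bibitem[J2]{J2} S. Jansou, \emph{D\'eformations des c\^ones de vecteurs primitifs}, Math. Ann. 338 (2007).
\bibitem[K1]{K1} F. Knop, \emph{The Luna--Vust theory of spherical embeddings}, Proc. Hyderabad Conference on Algebraic Groups, Manoj Prakashan, 1991.
\bibitem[K2]{K2} F. Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994).
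\bibitem[Lo1]{Lo1} I. Losev, \emph{Uniqueness property for spherical homogeneous spaces}, Duke Math. J. 147 (2009).
\bibitem[Lo2]{Lo2} I. Losev, \emph{Proof of the Knop conjecture}, Ann. Inst. Fourier 59 (2009).
\bibitem[Lu]{Lu} D. Luna, \emph{Vari\'et\'es sph\'eriques de type $A$}, Publ. Math. IH\'ES 94 (2001).
\bibitem[OS]{OS} H. Oda, N. Shimeno, \emph{Spherical functions for small $K$-types}, arXiv:1710.02975.
\bibitem[PP]{PP} G. Pezzini, M. van Pruijssen, \emph{On the extended weight monoid and its applications to orthogonal polynomials}, arXiv:2005.09490.
\bibitem[PV]{PV} G. Pezzini, B. Van Steirteghem, \emph{Combinatorial characterization of the weight monoids of smooth affine spherical varieties}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1510.04266.
\bibitem[Po]{Po} V. L. Popov, \emph{Contraction of the actions of reductive algebraic groups}, Math. USSR-Sb. 58 (1987).
\bibitem[Ti]{Ti} D. A. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Springer, 2011.
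\bibitem[VP]{VP} E. B. Vinberg, V. L. Popov, \emph{On a class of quasihomogeneous affine varieties}, Math. USSR-Izv. 6 (1972).
\end{thebibliography}

\end{document}
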